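\documentclass[11pt]{article}
\usepackage{amssymb, mathtools, amsthm, enumerate, parskip, geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\restr}{\upharpoonright}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\EE}{\mathbf{E}}

\title{The dimension threshold for Muchnik's paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Two gamblers watch the same coin-tosses, and one may bet only on the even rounds, the other only on the odd rounds. Muchnik showed that if their strategies are computably enumerable, both can fail on a sequence which is not random. Barmpalias and Liu asked how low the effective Hausdorff and packing dimensions of such a sequence can be, and placed the answers between $1/2$ and $\log\sqrt3\approx 0.792$. We show that the two questions have the same answer $\delta$:
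(a) on every sequence of effective Hausdorff dimension below $\delta$, one of the gamblers succeeds exponentially fast;
(b) both fail on some sequence whose effective Hausdorff and packing dimensions equal $\delta$.
We express $\delta$ as a limit of values of explicit linear programs, with an effective error bound, so $\delta$ is computable. We do not obtain a closed form, but we prove $0.694<\log\varphi\leq\delta\leq 3/4$, where $\varphi$ is the golden ratio.

\section{Introduction}\label{intro}
Consider a casino which announces one binary outcome each round, and which does not allow a customer to bet on two consecutive rounds. Two partners can try to get around the rule by taking turns. Both see all the outcomes, but each plays from a separate purse. If a computable strategy wins in the unrestricted game, the partners lose nothing by this arrangement. Each copies the proportion of the capital that the strategy would bet, the product of their capitals is the capital of the strategy, and so one of them wins.

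Martin-L\"of randomness is defined through a wider class of strategies, the {\em left-c.e.}\ ones, whose capital is only approximable from below. For these the argument breaks down, since proportions cannot be read off from approximations. Muchnik \cite{Muchnik} showed that the conclusion fails as well: there is a non-random sequence on which neither partner has a successful left-c.e.\ strategy. This is known as {\em Muchnik's paradox}. The distance of a sequence from randomness is commonly measured by its effective dimensions, and Barmpalias and Liu \cite{BLaspects} asked:
\begin{equation}\label{question}
\parbox{12.5cm}{\em What are the least effective Hausdorff dimension and the least effective packing dimension of a sequence on which both partners fail?}
\end{equation}
They showed that the Hausdorff dimension is at least $1/2$, and that the packing dimension can be as low as $\log\sqrt3\approx0.792$. (Logarithms are in base 2.) A theorem of Bauwens \cite{Bauwens} on online complexity, which we recall in \S\ref{golden}, implies a lower bound slightly above $1/2$. Versions of the paradox for other restrictions, without bounds on the dimension, were obtained in \cite{BLirred}.

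The model for \eqref{question} is a theorem of Barmpalias, Fang and Lewis-Pye \cite{BFL} about a different restriction. For effective mixtures of strategies which always bet on the same outcome, they found a sharp threshold at dimension $1/2$. Their sequence is built by choosing an extension on which the capital looks small, and abandoning it only when the enumerated capital passes a fixed allowance. Each abandonment is charged to an irreversible increase of the capital at the root. Hence there are few abandonments, and the extensions which are tried can be given short descriptions. We apply this idea to \eqref{question}, with one addition: the allowance of an extension depends on the length of the description that it receives. We then show that the best possible trade between the two determines the threshold.

{\bf Our results.}
The two parts of \eqref{question} have the same answer $\delta$, and this value is attained. In \S\ref{game} we define a finite game on the strings of length $n$, whose value $v_n$ is a rational number given by a linear program. Theorem \ref{main} says that
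\begin{equation}\label{formula}
\left|\delta-\frac{v_n}{n}\right|\leq\frac{\log (8n)}{n}
\hspace{0.7cm}\textrm{for every even $n\geq 2$.}
\end{equation}
The change at $\delta$ is abrupt. At dimension $\delta$ the casino can keep the capital of both partners bounded, while below $\delta$ it cannot even keep it subexponential. By giving explicit strategies for the two sides, we also prove that
\begin{equation}\label{bounds}
0.694<\log\varphi\leq\delta\leq \frac34
\hspace{0.7cm}\textrm{where $\varphi=\frac{1+\sqrt5}{2}$.}
\end{equation}
So neither of the bounds in \cite{BLaspects} is sharp. Although \eqref{formula} determines $\delta$ to any precision in principle, we have not found a closed form for it, and \eqref{bounds} is the best numerical estimate that we have. As a by-product, we lower the upper bound in Bauwens' problem on the asymmetry of online complexity to $(\log 5)/5<0.465$.

{\bf Outline of the presentation.}
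The gamblers' side is treated in \S\ref{gamblers}. After the definitions in \S\ref{defs} and \S\ref{game}, we show in \S\ref{speed} how a strategy in the finite game gives exponential success, and in \S\ref{golden} we give the strategy behind the golden ratio. In \S\ref{casino} we turn to the casino and obtain the bound $3/4$. The construction is stated for an arbitrary way of selecting extensions, and in \S\ref{general} we feed it the optimal one. Open problems are discussed in \S\ref{conclusion}.

\section{Single-parity strategies and their success}\label{gamblers}
We write $2^n$ for the set of binary strings of length $n$, $\lambda$ for the empty string, and $X\restr_n$ for the first $n$ bits of $X$. A {\em supermartingale} is a function $M$ from strings to non-negative reals such that $2M(\sigma)\geq M(\sigma0)+M(\sigma1)$. It is {\em left-c.e.}\ if its values are uniformly the limits of computable non-decreasing sequences of rationals, and it {\em succeeds} on $X$ if $\limsup_n M(X\restr_n)=\infty$. Plain and prefix-free Kolmogorov complexity are denoted by $C$ and $K$. By \cite{Mayordomo} and \cite{AHLM}, the effective Hausdorff and packing dimensions of $X$ are
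\[
\dim(X)=\liminf_n\frac{K(X\restr_n)}{n}
\hspace{0.7cm}\textrm{and}\hspace{0.7cm}
\Dim(X)=\limsup_n\frac{K(X\restr_n)}{n}.
\]
We also use the coding theorem: if $\mu\geq0$ is left-c.e.\ and $\sum_\sigma\mu(\sigma)<\infty$, then $K(\sigma)\leq-\log\mu(\sigma)+O(1)$. See \cite{DH} for this background.

\subsection{Single-parity strategies as supermartingales}\label{defs}
For $j\in\{0,1\}$, we say that {\em $j$ bets at $\sigma$} if $|\sigma|\equiv j \pmod 2$.

\begin{defi}[Single-parity strategies]
A supermartingale $M$ has {\em parity $j$} if $M(\sigma0)=M(\sigma1)=M(\sigma)$ whenever $j$ does not bet at $\sigma$. A sequence is {\em parity random} if no left-c.e.\ supermartingale of parity 0 or 1 succeeds on it. We let
\[
\delta=\inf\{\dim(X)\ |\ \textrm{$X$ is parity random}\}.
\]
\end{defi}

For each $j$ there is an {\em optimal} left-c.e.\ supermartingale $M_j$ of parity $j$, that is, one which dominates every other up to a multiplicative constant; see \cite{CSVV} or \cite[\S2.1]{BLaspects}. We fix such $M_0,M_1$ with $M_0(\lambda)+M_1(\lambda)\leq1$. The usual savings argument shows that it is enough to control them at infinitely many lengths.

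\begin{lem}[Savings]\label{savings}
If $\liminf_n (M_0+M_1)(X\restr_n)<\infty$ then $X$ is parity random.
\end{lem}
\begin{proof}
Suppose that a left-c.e.\ supermartingale $N$ of parity $j$ with $N(\lambda)\leq 1$ succeeds on $X$. For $k\geq1$, let $N_k(\sigma)=1$ if $N(\rho)>2^k$ for some prefix $\rho$ of $\sigma$, and let $N_k(\sigma)=2^{-k}N(\sigma)$ otherwise. These are uniformly left-c.e.\ supermartingales of parity $j$, with $N_k(\lambda)\leq2^{-k}$. Their sum tends to infinity along $X$, and hence so does $M_j$.
\end{proof}

{\bf The price of a payoff.}
Let $n$ be even and $f:2^n\to\mathbb{R}\cup\{-\infty\}$. Extend $f$ to the shorter strings by backward recursion, letting $f(\sigma)$ be the average of $f(\sigma0),f(\sigma1)$ if $j$ bets at $\sigma$, and their maximum otherwise. We denote the resulting value at $\lambda$ by $\EE_j(f)$.

Equivalently, form a {\em $j$-tree} by starting from $\lambda$ and keeping both successors of a string where $j$ bets, and one successor of any other string. It has $2^{n/2}$ leaves of length $n$, and $\EE_j(f)$ is the largest average of $f$ over the leaves of a $j$-tree. Clearly $\EE_j$ is monotone, it is at least the average over $2^n$, and $\EE_j(af+b)=a\EE_j(f)+b$ for $a>0$. By induction, if $M$ is a supermartingale of parity $j$ and $|\sigma|$ is even, then
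\begin{equation}\label{price}
M(\sigma)\geq \EE_j\big(x\mapsto M(\sigma x)\big).
\end{equation}
Conversely, $\EE_j(f)$ is enough initial capital to secure the payoff $f$.

\begin{lem}[From payoffs to strategies]\label{payoff}
From a non-negative left-c.e.\ function $f$ on $2^n$ we can effectively obtain a left-c.e.\ supermartingale $N$ of parity $j$, with $N(\lambda)=\EE_j(f)$ and $N\geq f$ on $2^n$.
\end{lem}
\begin{proof}
Extend $f$ as above. If $|\sigma|<n$ and $j$ does not bet at $\sigma$, let $N(\sigma0)=N(\sigma1)=f(\sigma)$. On the remaining strings of length at most $n$ let $N=f$, and let $N$ stay constant after length $n$. Then $N\geq f$, and $N$ has the required properties since the recursion is monotone.
\end{proof}

\subsection{A finite game}\label{game}
In the following game the casino reveals compressible strings one at a time. For each of them, the gamblers must decide at once how to divide the required gain between the two purses.

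\begin{defi}[The game $G_n(v)$]\label{defgame}
Let $n\geq2$ be even and $v\in\mathbb{R}$. A move of the casino is a pair $(x,w)$ with $x\in2^n$ and $w\in\{1,2^{-1},\dots,2^{-n-1}\}$. The weights $w$ of all its moves must sum to at most 1. The gamblers reply to each move with reals $p_0,p_1$ such that
\[
p_0+p_1\geq v+\log w.
\]
Let $f_j(x)$ be the largest $p_j$ given so far in reply to a move with string $x$, or $-\infty$ if there was no such move. The gamblers win if $\EE_0(f_0)\leq0$ and $\EE_1(f_1)\leq 0$ after every round. Let $v_n$ be the supremum of the $v$ for which they have a winning strategy.
\end{defi}

\begin{lem}[Solving the game]\label{LP}
We have $0\leq v_n\leq n$, and the following hold uniformly in $n$.
\begin{enumerate}[\hspace{0.3cm}(a)]
\item We can compute the rational $v_n$, and a winning strategy for the gamblers in $G_n(v_n)$ which uses finitely many rational replies.
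\item The casino has a computable strategy in $G_n(v_n+1)$ which wins against any rational replies.
\end{enumerate}
\end{lem}
\begin{proof}
The reply $(0,0)$ always works for $v=0$. If the casino plays $(x,2^{-n})$ for every $x$, then $f_0+f_1\geq v-n$ everywhere, so $\EE_0(f_0)+\EE_1(f_1)\geq v-n$. Hence $0\leq v_n\leq n$.

There are finitely many legal sequences of moves, and a strategy for the gamblers assigns two reals to each of them. The strategy is winning if it satisfies a finite system of linear inequalities with rational coefficients. These are the inequalities $p_0+p_1\geq v+\log w$, together with the following. For each sequence of moves, each $j$-tree whose leaves have all been played, and each choice of one move for each leaf, the corresponding replies $p_j$ have average at most 0. So $v_n$ is the optimum of a feasible bounded linear program, which gives (a).

In the same way, we can decide whether the gamblers can still win from a given position with rational replies. If they cannot, and they have not yet lost, then there is a move after which they cannot win whatever they reply. The casino can find such a move by testing finitely many linear systems for feasibility. This gives (b).
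\end{proof}

\subsection{Speed of success and effective Hausdorff dimension}\label{speed}
We play a copy of the game on each block of $n$ bits. The weight that a block deserves is the proportion of the compressible strings which pass through it, and this is not known in advance. We estimate it by doubling. When an estimate changes, the later games are not restarted: we only rescale the weights which they receive from then on. This costs $\log(8n)$ bits per block.

\begin{thm}[Single-parity betting for low dimension]\label{low}
Let $n\geq2$ be even and $\dim(X)<(v_n-\log(8n))/n$. Then there are $\alpha>1$ and a left-c.e.\ supermartingale $N$ of parity 0 or 1 such that $\limsup_m N(X\restr_m)/\alpha^m=\infty$.
\end{thm}
\begin{proof}
Choose a rational $d>\dim(X)$ such that $\epsilon:=v_n-\log(8n)-dn>0$. Fix the strategy of Lemma \ref{LP}(a), and let $B\geq 1$ bound the absolute values of its replies. Choose a rational $r>0$ with
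\begin{equation}\label{r}
rB\leq2^{-n/2}\hspace{0.7cm}\textrm{and}\hspace{0.7cm}2rB^2\leq\epsilon/2.
\end{equation}
Fix $k\geq1$ for the moment.

{\bf Handling requests.}
At each string $\rho$ of length $0,n,\dots,(k-1)n$ we run a separate copy of $G_n(v_n)$, in which the gamblers follow the fixed strategy. This copy receives {\em requests} $(x,w)$, where $x\in2^n$ and the positive rationals $w$ have sum at most 1. A request $(x,w)$ is handled as follows.
\begin{enumerate}[\hspace{0.3cm}(i)]
\item Let $m(x)$ be the total weight of the requests for $x$ received at $\rho$, including the present one. Let $c$ be the least of $2^{-3},\dots,2^{-n-1}$ such that $m(x)\leq8c$.
\item Play the move $(x,c)$, unless it has already been played in this copy. Assign the gamblers' reply $(p_0,p_1)$ to this move to the request.
\item Pass the weight $w'=w/(8nc)$ on to $\rho x$.
\end{enumerate}
These moves are legal. Those with $c=2^{-n-1}$ have total weight at most $1/2$. The other moves with a given string $x$ have distinct weights, each satisfying $4c<m(x)$, so their sum is less than $m(x)/2$. Altogether they also weigh at most $1/2$.

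The requests for $x$ which are handled with the same $c$ weigh at most $8c$, so they pass on at most $1/n$. There are fewer than $n$ values of $c$, so the total weight passed to $\rho x$ is at most 1. Finally, each request satisfies
\begin{equation}\label{oneblock}
p_0+p_1\geq v_n+\log c=v_n-\log(8n)+\log w-\log w'.
\end{equation}

{\bf The payoffs.}
Enumerate the strings $y\in2^{kn}$ with $K(y)<dkn$, and give each the weight $2^{-\lceil dkn\rceil}$. These weights have sum at most 1. When $y=x_1\cdots x_k$ appears, with $|x_i|=n$, we request $x_1$ at $\lambda$ with this weight, then $x_2$ at $x_1$ with the weight passed on, and so forth. Let $(p^i_0,p^i_1)$ be the reply assigned to the $i$th of these requests, and define
\[
g_j(y)=\prod_{i=1}^k(1+rp^i_j).
\]
If $y$ never appears, let $g_j(y)=0$. Then $g_j$ is non-negative and left-c.e.

We claim that $\EE_j(g_j)\leq1$. Consider the final function $f_j$ in the copy at $\rho$. Let $h_\rho(x)=1+rf_j(x)$ if $x$ was played there, and $h_\rho(x)=0$ otherwise. Over a $j$-tree whose leaves were all played, $h_\rho$ has average at most 1, since the gamblers win. Over any other $j$-tree its average is at most $(1-2^{-n/2})(1+rB)\leq1$, by \eqref{r}. Hence $\EE_j(h_\rho)\leq1$. Now $g_j(x_1\cdots x_k)\leq\prod_i h_{x_1\cdots x_{i-1}}(x_i)$. Since $n$ is even, we may carry out the recursion for $\EE_j$ on this product one block at a time, starting from the last, and the claim follows.

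{\bf The gain.}
Suppose that $y$ is enumerated, and add up \eqref{oneblock} over its $k$ requests. The sum telescopes, and the last weight passed on is at most 1, so $\sum_i(p^i_0+p^i_1)\geq\epsilon k-1$. Since $\ln(1+t)\geq t-t^2$ for $|t|\leq1/2$, by \eqref{r} we get
\[
\ln\big(g_0(y)g_1(y)\big)\geq r(\epsilon k-1)-2kr^2B^2\geq r(\epsilon k/2-1).
\]
Let $N_{j,k}$ be obtained from $g_j$ by Lemma \ref{payoff}, and let $N_j=\sum_k k^{-2}N_{j,k}$. This is a left-c.e.\ supermartingale of parity $j$. Since $\dim(X)<d$ and $n$ is fixed, there are infinitely many $k$ with $K(X\restr_{kn})<dkn$. For each of them, one of $N_0,N_1$ is at least $k^{-2}e^{r(\epsilon k/4-1/2)}$ at $X\restr_{kn}$, which proves the theorem.
\end{proof}

\subsection{A strategy which achieves the golden ratio}\label{golden}
We now give an explicit strategy for the gamblers. At a string where $j$ does not bet, $\EE_j$ charges only for the more expensive of the two subtrees. So whatever has been spent on one subtree can be handed to the other at no further cost. We keep track of these amounts with a polynomial potential $z$.

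\begin{lem}[The sibling rule]\label{sibling}
Let $n$ be even. Suppose that we receive pairs $(x,w)$ one at a time, where $x\in2^n$ and the positive rationals $w$ have sum at most 1. Uniformly in $n$, we can effectively maintain functions $F_0,F_1:2^n\to[1,\infty)$ whose values never decrease, such that after each pair $(x,w)$ we have $F_0(x)F_1(x)\geq2^nw$, and for $j\in\{0,1\}$
\[
\EE_j(\log F_j)\leq\log3+\frac n2\log\frac2\varphi
\hspace{0.7cm}\textrm{and}\hspace{0.7cm}
\Big(\EE_j\big(F_j^{1/3}\big)\Big)^3\leq3\cdot\Big(\frac54\Big)^{n/2}.
\]
\end{lem}
\begin{proof}
We keep a rational $z(x)\geq1$ for each $x\in2^n$, initially equal to 1. On the shorter strings we let
\[
z(\sigma)=\frac{1+z(\sigma0)z(\sigma1)}{2}.
\]
For $m<n$, let $x^{(m)}$ be the string obtained from $x\restr_{m+1}$ by flipping its last bit. Define
\[
F_j(x)=z(x)\cdot\prod_{m<n,\ m\not\equiv j\ (\mathrm{mod}\ 2)}z\big(x^{(m)}\big).
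\]
As a function of $z(x)$ alone, $z(\lambda)$ is affine with slope $2^{-n}P(x)$, where $P(x)=\prod_{m<n}z(x^{(m)})$. On receiving $(x,w)$ we increase $z(x)$ by $2^nw/P(x)$. This increases $z(\lambda)$ by exactly $w$, so $z(\lambda)\leq2$ at all times. No value of $z$ or $F_j$ ever decreases, and after the update
\[
F_0(x)F_1(x)=z(x)^2P(x)\geq z(x)P(x)\geq2^nw.
\]

We prove the two upper bounds together. For the first, let $\mu(y_0,y_1)=\sqrt{y_0y_1}$ and $\kappa=2/\varphi$. For the second, let $\mu(y_0,y_1)=(y_0^{1/3}+y_1^{1/3})^3/8$ and $\kappa=5/4$. In both cases we claim that
\begin{equation}\label{local}
\mu(2z_0-1,2z_1-1)\leq\kappa\cdot\frac{1+z_0z_1}{2}\hspace{0.7cm}\textrm{for all $z_0,z_1\geq1$.}
\end{equation}
In the first case let $g=\sqrt{z_0z_1}$. Since $z_0+z_1\geq2g$, the left-hand side is at most $2g-1$. Since $\varphi^2=\varphi+1$, we have
\[
1+g^2-\varphi(2g-1)=(g-\varphi)^2\geq0,
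\]
which gives \eqref{local}. In the second case write $2z_0-1=a^3$ and $2z_1-1=b^3$, and let $s=a+b$ and $p=ab$. Then \eqref{local} reads $4s^3\leq5(5+a^3+b^3+p^3)$. As $a^3+b^3=s^3-3ps$, this is
\[
15ps\leq25+s^3+5p^3,
\]
which is the inequality between the arithmetic and geometric means of $25$, $s^3$ and $5p^3$.

Now fix $j$. Let $V(x)=z(x)$ for $x\in2^n$, and for the shorter strings let
\[
V(\sigma)=\left\{\begin{array}{ll}
\mu\big(V(\sigma0),V(\sigma1)\big)&\textrm{if $j$ bets at $\sigma$;}\\[0.1cm]
\max\big\{z(\sigma1)V(\sigma0),\ z(\sigma0)V(\sigma1)\big\}&\textrm{otherwise.}
\end{array}\right.
\]
Since $\mu$ is homogeneous of degree 1, $V(\lambda)$ equals $2^{\EE_j(\log F_j)}$ in the first case and $(\EE_j(F_j^{1/3}))^3$ in the second. Let $\ell(\sigma)$ be the number of $m\equiv j\pmod 2$ with $|\sigma|\leq m<n$. By backward induction,
\[
V(\sigma)\leq\kappa^{\ell(\sigma)}z(\sigma)\hspace{0.3cm}\textrm{if $j$ bets at $\sigma$,}
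\hspace{0.8cm}
V(\sigma)\leq\kappa^{\ell(\sigma)}\big(2z(\sigma)-1\big)\hspace{0.3cm}\textrm{otherwise.}
\]
Indeed, both bounds hold at length $n$. The step at a string where $j$ bets is \eqref{local}, and the other step is the identity $z(\sigma0)z(\sigma1)=2z(\sigma)-1$. Since $z(\lambda)\leq2$, we get $V(\lambda)\leq3\kappa^{n/2}$.
\end{proof}

\begin{coro}\label{phi}
For every even $n\geq 2$ we have $v_n\geq n\log\varphi-\log9$. Hence $\delta\geq\log\varphi$.
\end{coro}
\begin{proof}
The gamblers apply Lemma \ref{sibling} to the casino's moves, and reply to $(x,w)$ with
\[
p_j=\log F_j(x)-\log3-\frac n2\log\frac2\varphi.
\]
Then $p_0+p_1\geq n\log\varphi-\log9+\log w$. Since $F_j$ never decreases, $\EE_j(f_j)\leq0$ at all times. The bound on $\delta$ follows from Theorem \ref{low} by letting $n$ tend to infinity.
\end{proof}

{\bf Asymmetry of online complexity.}
The online complexity $C_j(x)$ of \cite{CSVV} is the length of a shortest program which outputs the next bit of $x$, on each proper prefix of $x$ where $j$ bets. Bauwens \cite{Bauwens} asked for the value of
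\[
\beta=\limsup_{|x|\to\infty}\frac{C_0(x)+C_1(x)-C(x)}{|x|}.
\]
He proved that $\frac12\log\frac32\leq\beta<\frac12$, the upper bound being close to $0.49$.

\begin{coro}
We have $\beta\leq(\log5)/5<0.465$.
\end{coro}
\begin{proof}
Adding a bit changes the three complexities by $O(\log|x|)$, so we may assume that $n=|x|$ is even. We use the online coding theorem of \cite{CSVV}; see also \cite[\S3]{Bauwens}. In our notation it gives $C_j(x)\leq n/2-\log M_j(x)+O(\log n)$.

For each even $n$ and each $k\geq1$, apply Lemma \ref{sibling} to an enumeration of the $x\in2^n$ with $C(x)<k$, each with weight $2^{-k}$. By Lemma \ref{payoff}, the payoff $(F_j/(3(5/4)^{n/2}))^{1/3}$ can be secured with initial capital at most 1. Summing these strategies with coefficients $(nk)^{-2}$ and using optimality, we get
\[
3\log\big(M_0(x)M_1(x)\big)\geq n\log(8/5)-C(x)-O(\log n).
\]
So $S:=C_0(x)+C_1(x)$ satisfies $3S\leq n\log5+C(x)+O(\log n)$. Also $2S\leq4C(x)+O(1)$, since $C_j(x)\leq C(x)+O(1)$. Adding the two gives $5(S-C(x))\leq n\log5+O(\log n)$.
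\end{proof}

\section{The limits of single-parity strategies}\label{casino}
We show that Theorem \ref{low} becomes optimal as $n$ grows.

\begin{thm}[The threshold]\label{main}
For every even $n\geq2$ we have $|\delta-v_n/n|\leq\log(8n)/n$. In particular, $\delta$ is computable. Moreover:
\begin{enumerate}[\hspace{0.3cm}(a)]
\item if $\dim(X)<\delta$, there are $\alpha>1$ and a left-c.e.\ supermartingale $N$ of parity 0 or 1 such that $\limsup_m N(X\restr_m)/\alpha^m=\infty$;
\item there is a parity random $X$ with $\dim(X)=\Dim(X)=\delta$.
\end{enumerate}
\end{thm}

The construction is easiest to follow on blocks of two bits, where it gives the upper bound in \eqref{bounds}.

\begin{thm}[Dimension three quarters]\label{threequarters}
There is a parity random $X$ with $K(X\restr_m)\leq 3m/4+O(\sqrt m\log m)$. Hence $\delta\leq3/4$.
\end{thm}

We prove Theorem \ref{threequarters} in this section, and reuse the construction for Theorem \ref{main} in \S\ref{general}. From now on $M=M_0+M_1$. We write $M_j(\sigma)[s]$ for the rational approximation to $M_j(\sigma)$ at stage $s$, and $M(\sigma)[s]$ for the sum of the two approximations.

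\subsection{Idea and plan for the proof of Theorem \ref{threequarters}}
Suppose that we have reached a string $\sigma$ with $M(\sigma)\leq c$. Muchnik's argument, in the form given in \cite{BLaspects}, finds a two-bit extension with capital at most $c$ in at most three attempts. This costs $\log3$ bits of description, which is the source of the bound $\log\sqrt3$.

The three attempts do not play the same role. Capital placed on the third counts twice as much towards $M(\sigma)$ as capital placed on either of the first two. We therefore give the third a description of one bit, and the others descriptions of two bits. (Unequal weights on two-bit extensions were also used by Bauwens \cite{Bauwens}, in a setting where the capital need not stay bounded.) This is useless if the first two attempts usually survive. So we also lower their allowance a little, and raise the allowance of the third by the same amount. Capital cannot become negative, so the first two attempts can then survive only about half of the time. The average cost is at most about $3/2$ bits per block.

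\begin{defi}[Selectors]
Let $n\geq2$ be even and let $h\in[0,3n]$ be rational. An {\em $(n,h)$-selector} is an algorithm which takes a string $\sigma$ of even length and rationals $c$ and $u>0$, and enumerates pairs $(x,k)$ with $x\in2^n$ and $k\in\{0,\dots,3n\}$, such that:
\begin{enumerate}[\hspace{0.3cm}(i)]
\item the sum of $2^{-k}$ over the enumerated pairs is at most 1;
\item if $M(\sigma)\leq c$, then $M(\sigma x)\leq c+u(h-k)$ for some enumerated pair $(x,k)$.
\end{enumerate}
\end{defi}

Thus $k$ is the length of the description of $x$, and $u$ is the rate at which bits are exchanged for capital.

\begin{lem}[Selecting two bits]\label{twobits}
There is a $(2,3/2)$-selector.
\end{lem}
\begin{proof}
Enumerate $(00,2)$ and $(10,2)$. Wait for a stage $s$ at which $M(\sigma00)[s]$ and $M(\sigma10)[s]$ both exceed $c-u/2$. If there is no such stage, (i) and (ii) hold. Otherwise let $p_i=M_0(\sigma i0)[s]$ and $q_i=M_1(\sigma i0)[s]$. Since $(p_1+q_0)+(p_0+q_1)>2c-u$, we can choose $i\in\{0,1\}$ with
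\[
p_{1-i}+q_i>c-u/2.
\]
Enumerate $(i1,1)$ and stop. Then (i) holds. After $\sigma$, strategy $M_0$ bets only on the first of the two bits and $M_1$ only on the second, so
\[
2M_0(\sigma)\geq M_0(\sigma i1)+p_{1-i}
\hspace{0.7cm}\textrm{and}\hspace{0.7cm}
2M_1(\sigma)\geq M_1(\sigma i1)+q_i.
\]
If $M(\sigma)\leq c$, adding these gives $M(\sigma i1)<2c-(c-u/2)=c+u/2$, as required for (ii).
\end{proof}

It remains to iterate a selector without letting the allowances grow unboundedly. We do this by making $u$ a small fraction of the distance between the current allowance and a ceiling.

\begin{lem}[Iterating selectors]\label{iterate}
Let $(n_i)_{i\geq 1}$ and $(h_i)_{i\geq1}$ be computable, with $(n_i)$ non-decreasing, and suppose that we are given $(n_i,h_i)$-selectors uniformly in $i$. Then there is a parity random $X$ such that
\[
K(X\restr_{n_1+\dots+n_i})\leq h_1+\dots+h_i+O\big(n_i\sqrt i\,\log(i+1)\big).
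\]
\end{lem}

Theorem \ref{threequarters} follows from Lemmas \ref{twobits} and \ref{iterate}, with $n_i=2$ and $h_i=3/2$.

\subsection{Fixing the parameters for the proof of Lemma \ref{iterate}}
The ceiling $b_i$ and the fraction $\eta_i$ for the $i$th block are
\[
b_i=1+\sum_{m=1}^{i}\frac1{m^2}
\hspace{0.7cm}\textrm{and}\hspace{0.7cm}
\eta_i=\frac{1}{6n_i\lceil\sqrt i\,\rceil}.
\]
So $b_0=1$ and $b_i<3$. The ceiling rises a little at each step, in order that the distance to it is never too small. The sequence $(\eta_i)$ is non-increasing, and every pair $(x,k)$ enumerated by the $i$th selector satisfies
\begin{equation}\label{small}
|k-h_i|\leq3n_i\hspace{0.7cm}\textrm{and hence}\hspace{0.7cm}\eta_i|k-h_i|\leq1/2.
\end{equation}

\subsection{Construction and verification for Lemma \ref{iterate}}
{\bf Construction.}
We enumerate a tree whose nodes are labelled by triples $(\sigma,c,w)$, consisting of a string, an allowance and a weight. The root has depth 0 and label $(\lambda,1,1)$. Each node of depth $i$ will satisfy $c\leq b_i$.

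At a node $(\sigma,c,w)$ of depth $i-1$, run the $i$th selector on $\sigma$, $c$ and $u=\eta_i(b_i-c)$. Note that $u>0$, since $c\leq b_{i-1}$. Whenever the selector enumerates $(x,k)$, add a successor with label $(\sigma x,c',w2^{-k})$, where $c'=c+u(h_i-k)$. We have
\begin{equation}\label{distance}
b_i-c'=(b_i-c)\big(1+\eta_i(k-h_i)\big),
\end{equation}
which is positive by \eqref{small}.

{\bf Verification.}
The root satisfies $M(\sigma)\leq c$. By clause (ii) for selectors, every node with this property has a successor with this property. Hence there is an infinite path $(\sigma_i,c_i,w_i)$ with $M(\sigma_i)\leq c_i<3$ for all $i$. Let $X$ be the union of the $\sigma_i$. By Lemma \ref{savings}, $X$ is parity random.

By clause (i), the weights of the nodes of any given depth have sum at most 1. Assign to each string the sum of $w/i^2$ over the nodes of depth $i\geq1$ which carry it. This function is left-c.e.\ and has a finite sum. Let $(x_m,k_m)$ be the pair used at step $m$ of the path. By the coding theorem,
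\begin{equation}\label{code}
K(\sigma_i)\leq k_1+\dots+k_i+2\log i+O(1).
\end{equation}

It remains to bound the sum of the $k_m$. Let $d_m=b_m-c_{m-1}$. Since $0\leq M(\sigma_{m-1})\leq c_{m-1}\leq b_{m-1}$, we have $m^{-2}\leq d_m\leq3$. So $t_m:=\ln(3/d_m)$ lies in $[0,\ln(3m^2)]$. By \eqref{distance},
\[
d_{m+1}\geq b_m-c_m=d_m\big(1+\eta_m(k_m-h_m)\big).
\]
Take logarithms, and use \eqref{small} and the inequality $\ln(1+t)\geq t-t^2$ for $|t|\leq1/2$. This gives
\[
k_m-h_m\leq\frac{t_m-t_{m+1}}{\eta_m}+9n_m^2\eta_m.
\]
Since $1/\eta_m$ is non-decreasing, summation by parts gives
\[
\sum_{m=1}^i\frac{t_m-t_{m+1}}{\eta_m}
\leq\frac{t_1}{\eta_1}+\sum_{m=2}^i t_m\Big(\frac1{\eta_m}-\frac1{\eta_{m-1}}\Big)
\leq\frac{\ln(3i^2)}{\eta_i}.
\]
Also $\sum_{m\leq i}9n_m^2\eta_m\leq3n_i\sqrt i$. Hence $\sum_{m\leq i}(k_m-h_m)\leq O(n_i\sqrt i\,\log(i+1))$. Together with \eqref{code}, this proves Lemma \ref{iterate}.

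\section{Proof of Theorem \ref{main}}\label{general}
What is still missing is a selector which matches the value of the game.

\begin{lem}[Selectors from the game]\label{selector}
Uniformly in the even number $n\geq2$, we can compute a rational $h(n)\leq v_n+\log(8n)$ and an $(n,h(n))$-selector.
\end{lem}

\subsection{Proof of Theorem \ref{main} from Lemma \ref{selector}}
First fix $n$, and apply Lemma \ref{iterate} with $n_i=n$ and $h_i=h(n)$. We obtain a parity random sequence of dimension at most $h(n)/n$, so $\delta\leq(v_n+\log(8n))/n$. Theorem \ref{low} gives $\delta\geq(v_n-\log(8n))/n$. This proves \eqref{formula}, and by Lemma \ref{LP} it follows that $\delta$ is computable.

If $\dim(X)<\delta$, then by \eqref{formula} the hypothesis of Theorem \ref{low} holds for all large even $n$. This proves (a).

For (b), apply Lemma \ref{iterate} with $n_i=2\lceil\log(i+1)\rceil$ and $h_i=h(n_i)$, and let $L_i=n_1+\dots+n_i$. By \eqref{formula} we have $h_i\leq\delta n_i+2\log(8n_i)$. Since $n_i\to\infty$ and $L_i\geq i$, the resulting parity random $X$ satisfies $K(X\restr_{L_i})\leq\delta L_i+o(L_i)$. If $L_{i-1}<m\leq L_i$, then $K(X\restr_m)\leq K(X\restr_{L_i})+O(\log m)$ and $L_i=m+O(\log m)$. Hence $\Dim(X)\leq\delta$. Finally $\delta\leq\dim(X)\leq\Dim(X)$, by the definition of $\delta$.

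\subsection{Construction and verification for the proof of Lemma \ref{selector}}
In $G_n(v)$ each gambler has a separate budget, whereas a selector is only given a bound $c$ on the sum $M_0(\sigma)+M_1(\sigma)$. We find out how the capital is divided by bisection, playing the game once at each step. A preliminary round reduces the range of the search to $O(n)$ multiples of $u$, so that about $\log n$ plays are enough, however small $u$ is.

Let $t=\lceil\log(n+1)\rceil$, so that $t\leq n$ and $t+1\leq2^t\leq2n$. Let $h=h(n)=v_n+2+t$. Then $h\leq v_n+\log(8n)$, and $0\leq h\leq3n$ by Lemma \ref{LP}.

Fix the input $\sigma,c,u$. Given $x\in2^n$ and $w\in\{1,2^{-1},\dots,2^{-n-1}\}$, to {\em try} $(x,w)$ means the following. We enumerate $(x,k)$ with $k=t-\log w$, which is at most $3n$, and then wait for a stage $s$ at which
\begin{equation}\label{try}
M(\sigma x)[s]>c+u(h-k)=c+u(v_n+2+\log w).
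\end{equation}

{\bf Construction.}
First try $(x,2^{-n})$ for each $x\in2^n$ in turn. If the last wait ends at stage $s$, let $a_j$ be the average of $M_j(\sigma x)[s]$ over $x\in2^n$. Then repeat the following $t$ times.
\begin{enumerate}[\hspace{0.3cm}(i)]
\item Let $D=c+u-a_0-a_1$ and $A_j=a_j+D/2$, so that $A_0+A_1=c+u$.
\item Start a new play of $G_n(v_n+1)$, in which the casino follows the strategy of Lemma \ref{LP}(b). When it makes a move $(x,w)$, try $(x,w)$. If the wait ends at stage $s$, reply on behalf of the gamblers with
\[
p_j=\frac{M_j(\sigma x)[s]-A_j}{u}\hspace{0.7cm}\textrm{for $j\in\{0,1\}$.}
\]
\item When the casino wins, choose $j$ with $\EE_j(f_j)>0$ and replace $a_j$ by $A_j$.
\end{enumerate}

{\bf Verification.}
By \eqref{try} and $A_0+A_1=c+u$, the replies satisfy $p_0+p_1>v_n+1+\log w$. So they are legal, and each play is won by the casino unless some wait lasts forever.

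The weights tried in the preliminary round have sum at most 1, and so do those tried in each play. Since $2^{-k}=2^{-t}w$, the sum of $2^{-k}$ over the enumerated pairs is at most $2^{-t}(t+1)\leq1$. This is the first clause in the definition of a selector.

If some wait lasts forever, the pair that is being tried witnesses the second clause. So suppose that all waits end. It suffices to show that $M(\sigma)>c$.

We claim that $a_j\leq M_j(\sigma)$ throughout. Initially this holds because $M_j$ is a supermartingale. In each play we have $A_j+uf_j(x)\leq M_j(\sigma x)$ for all $x$. So for the $j$ chosen in step (iii), \eqref{price} gives
\[
M_j(\sigma)\geq A_j+u\,\EE_j(f_j)>A_j,
\]
and the claim is preserved.

After the preliminary round, \eqref{try} and $v_n\geq0$ give $a_0+a_1>c-un$. So the quantity $c+u-a_0-a_1$ is initially less than $u(n+1)$. It is halved by each of the $t$ repetitions, and $2^t\geq n+1$, so in the end it is less than $u$. Then $M(\sigma)\geq a_0+a_1>c$. This proves Lemma \ref{selector}, and with it Theorem \ref{main}.

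\section{Conclusion and some questions}\label{conclusion}
Muchnik's paradox occurs down to a sharp threshold $\delta$, which is the same for effective Hausdorff and packing dimension. It is the asymptotic value of a finite online game, in which a required gain has to be divided between two purses before the later requests are known. The threshold lies strictly above the value $1/2$ found in \cite{BFL} for mixtures of single-sided strategies, and strictly below the value $\log\sqrt3$ given by Muchnik's three attempts.

{\bf Limitations of the present work and open problems.}
The linear programs for $v_n$ have doubly exponential size, so \eqref{formula} is not a practical way of finding digits of $\delta$. The bounds in \eqref{bounds} differ by less than $0.056$, and we have not been able to close this gap.
\begin{equation}\label{open}
\parbox{12.5cm}{{\bf Question:} Is $\delta=3/4$?}
\end{equation}
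By Lemma \ref{iterate}, a single $(n,h)$-selector with $h<3n/4$ would give a negative answer. By Lemma \ref{selector} and \eqref{formula}, such a selector exists if the answer is negative. A positive answer needs a better strategy for the gamblers than that of Lemma \ref{sibling}, which records only one number for each subtree.

{\bf Relation to the problem of Bauwens.}
The value of $\beta$ also remains open, and now lies between $\frac12\log\frac32\approx0.292$ and $\frac15\log5\approx0.464$. For both constants, the best known construction of the sequence works on blocks of two bits. It would be interesting to know whether longer blocks help in either problem.

\end{document}
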